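\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\ind}[2]{#1\langle #2\rangle}

\begin{document}

\title{Hamiltonian paths with prescribed ends in compositions of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is {\bf semicomplete} if any two of its vertices are adjacent, and {\bf extended semicomplete} if it arises from a semicomplete digraph by substituting an independent set for each vertex. In 1992 Bang-Jensen, Manoussakis and Thomassen gave a polynomial algorithm for deciding whether a semicomplete digraph has a hamiltonian path from a given vertex $x$ to a given vertex $y$. It has been conjectured that such an algorithm also exists for extended semicomplete digraphs. We prove this conjecture. The algorithm is deterministic and returns a path whenever there is one. We then use it to solve the same problem for all quasi-transitive digraphs.
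\end{abstract}

\noindent{\bf Keywords:} \texttt{hamiltonian path; extended semicomplete digraph; composition; quasi-transitive digraph; polynomial algorithm}

\section{Introduction}

We use the terminology of \cite{book}; Section \ref{sec:term} supplies some further definitions. Digraphs may have 2-cycles but have no loops or parallel arcs, and all paths and cycles are directed. An {\bf $(x,y)$-path} starts in $x$ and ends in $y$. It is {\bf hamiltonian} if it contains every vertex. A digraph is {\bf semicomplete} if any two of its vertices are adjacent.

Deciding whether a semicomplete digraph has a hamiltonian cycle is easy. Paths with a prescribed first and last vertex are much harder, and the two basic results are the following.

\begin{thm}\label{thm:CT}\cite{thomassen}
A 4-strong semicomplete digraph has a hamiltonian $(x,y)$-path for all distinct vertices $x,y$.
\end{thm}

\begin{thm}\label{thm:BMT}\cite{BMT}
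In a semicomplete digraph, a hamiltonian $(x,y)$-path can be found, or shown not to exist, in polynomial time.
\end{thm}

Let $F$ be a digraph with vertices $1,\ldots,s$. The {\bf composition} $F[H_1,\ldots,H_s]$ consists of disjoint digraphs $H_1,\ldots,H_s$ together with all arcs from $H_i$ to $H_j$ for every arc $ij$ of $F$. It is {\bf extended semicomplete} if $F$ is semicomplete and no $H_i$ has an arc. A {\bf cycle factor} is a spanning collection of disjoint cycles. Hamiltonian cycles in this class were characterized by Gutin.

\begin{thm}\label{thm:gutin}{\rm (Gutin, see \cite{book})}
An extended semicomplete digraph has a hamiltonian cycle if and only if it is strong and has a cycle factor. Such a cycle can be found in polynomial time.
\end{thm}

Bang-Jensen, Gutin and Huang \cite{BGH} characterized the extended tournaments with a hamiltonian path between two given vertices when the direction of the path is free. For a prescribed direction the problem has remained open. It is one half of Conjecture 1.2 in the recent paper of Bai, Yan and Zhou \cite{BYZ}; the other half concerns locally semicomplete digraphs.

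\begin{conj}\label{conj}{\rm (see \cite{BYZ})}
Theorem \ref{thm:BMT} also holds for extended semicomplete digraphs.
\end{conj}

Our main result confirms the conjecture.

\begin{thm}\label{thm:main}
There is a deterministic polynomial algorithm which, given an extended semicomplete digraph $D$ and distinct vertices $x,y$, finds a hamiltonian $(x,y)$-path of $D$ or reports that none exists.
\end{thm}

A digraph is {\bf quasi-transitive} if $u$ and $w$ are adjacent whenever $uv$ and $vw$ are arcs and $u\neq w$. These digraphs are built recursively from compositions.

\begin{thm}\label{thm:BH}\cite{BH}
Every quasi-transitive digraph on at least two vertices can be written as $F[H_1,\ldots,H_s]$, where $s\geq2$, each $H_i$ is quasi-transitive, and $F$ is either semicomplete or transitive and acyclic.
\end{thm}

Such a decomposition can be found in polynomial time \cite{book}. Gutin \cite{gutin} used it to find hamiltonian cycles, and hamiltonian paths with free ends, in quasi-transitive digraphs. We obtain the version with prescribed ends.

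\begin{thm}\label{thm:QT}
There is a deterministic polynomial algorithm which, given a quasi-transitive digraph $Q$ and distinct vertices $x,y$, finds a hamiltonian $(x,y)$-path of $Q$ or reports that none exists.
\end{thm}

Our strategy has a parallel in the work of Bang-Jensen and Wang \cite{BW} on arc-disjoint branchings in compositions. They start from an almost correct solution, repair it with spare copies of vertices, and show that the repair can fail only at a bottleneck or in a few exceptional digraphs. Here the almost correct solution is an $(x,y)$-path together with disjoint cycles covering the other vertices, and a copy of a vertex of the path lets us absorb a cycle. The new kind of bottleneck is a separator that is only just large enough to serve all copies of one vertex. Its size is unbounded, and much of the work goes into splitting the problem there. The idea of splitting at a separator of size two, with several recursive calls on the smaller side and only one on the larger side, comes from \cite{BMT}. We do not use Theorems \ref{thm:CT} and \ref{thm:BMT} in the proofs.

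{\bf Organization of the paper:} Section \ref{sec:term} contains the basic tools. In Section \ref{sec:structure} we describe three types of bottleneck and state the structure theorem behind the algorithm. Section \ref{sec:almost} deals with almost hamiltonian paths. In Section \ref{sec:proof} we prove the structure theorem and Theorem \ref{thm:main}, and in Section \ref{sec:QT} we prove Theorem \ref{thm:QT}. Section \ref{sec:remarks} shows that the new bottleneck cannot be excluded by any connectivity assumption.

\section{Terminology and additional results}\label{sec:term}

We write $u\to v$, and say that $u$ {\bf dominates} $v$, if $uv$ is an arc. A set dominates another set if all arcs from the first to the second are present. The subdigraph induced by $U$ is $\ind{D}{U}$. We often identify a path or cycle with its vertex set. The successor and predecessor of $e$ on a cycle are $e^+$ and $e^-$, and $A^-=\{e^-:e\in A\}$. A {\bf chord} of a path $p_0\ldots p_l$ is an arc $p_jp_k$ with $k\geq j+2$.

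A digraph is extended semicomplete exactly when any two non-adjacent vertices have the same in-neighbours and the same out-neighbours. We call two such vertices {\bf twins}. The maximal independent sets partition the vertex set and are called {\bf classes}.

An {\bf instance} is a triple $(D,x,y)$, where $D$ is extended semicomplete and $x\neq y$. A {\bf solution} is a hamiltonian $(x,y)$-path. No $(x,y)$-path uses an arc into $x$ or out of $y$, so we always add all such arcs. The digraph stays extended semicomplete, and $x,y$ then have no twins. By {\bf symmetry} we mean reversing all arcs and exchanging $x$ and $y$. An instance is {\bf trim} if every vertex other than $x,y$ is reachable from $x$ in $D-y$ and can reach $y$ in $D-x$. An instance with a solution is trim.

An $(x,y)$-path $P$ is {\bf feasible} if $D-P$ is empty or has a cycle factor. Feasible paths with their cycle factors correspond to perfect matchings in the bipartite graph that has a copy of $V(D)-y$ as tails, a copy of $V(D)-x$ as heads, and the arcs of $D$ as edges. So we can find a feasible path in polynomial time if there is one.

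Let $P$ be feasible. By Theorem \ref{thm:gutin}, every strong component of $D-P$ has a hamiltonian cycle. Twins in $D-P$ lie in the same component, as each of them is on a cycle. We can therefore number these cycles $C_1,\ldots,C_m$ so that, for $i<j$, $C_i$ dominates $C_j$ and there is no arc from $C_j$ to $C_i$. We call them {\bf the cycles of $P$}.

\begin{thm}\label{thm:MD}\cite{MD}
Let $T$ and $B$ be sets on opposite sides of a bipartite graph. If some matching covers $T$ and some matching covers $B$, then some matching covers $T\cup B$.
\end{thm}

\begin{lem}\label{lem:hall}
An extended semicomplete digraph has a cycle factor provided that each class, on its own, can be covered by disjoint cycles.
\end{lem}

\begin{proof}
Suppose there is no cycle factor. By Hall's theorem there is a set $T$ such that the set $N$ of heads of arcs with tail in $T$ satisfies $|N|<|T|$. Put $I=T\setminus N$ and $S=N\setminus T$, so $|S|<|I|$. The set $I$ is independent, so it is covered by disjoint cycles. If we follow one of these cycles from a vertex of $I$, we stay in $T\cap N$ until we reach $S$. This defines an injection from $I$ to $S$, a contradiction.
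\end{proof}

The next lemma is the path-merging property of \cite{merge}, in the form we need.

\begin{lem}\label{lem:merge}
Consider two internally disjoint paths with the same first vertex $a$ and the same last vertex $b$. Suppose every internal vertex of one is adjacent to every internal vertex of the other. Then their union is spanned by an $(a,b)$-path on which the vertices of each path appear in their original order.
\end{lem}

\begin{proof}
Start at $a$, and maintain that the current vertex dominates the first unused vertex of both paths. If neither of these two vertices is $b$, move to one that dominates the other. Once one of them is $b$, finish along the other path.
\end{proof}

\begin{lem}\label{lem:absorb}
Let $P=p_0\ldots p_l$ be an $(x,y)$-path in an instance and let $C$ be a cycle disjoint from $P$. Then $P\cup C$ is spanned by an $(x,y)$-path in each of the following cases.
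\begin{itemize}
\item[(a)] A vertex of $P$ has a twin on $C$.
\item[(b)] There are $e\in C$ and $j<k$ with $p_j\to e^+$ and $e\to p_k$.
\end{itemize}
\end{lem}

\begin{proof}
If $p_j$ is a twin of $c\in C$, then $0<j<l$ and we take $p_0\ldots p_jc^+\ldots c\,p_{j+1}\ldots p_l$. If (a) fails and (b) holds, apply Lemma \ref{lem:merge} to $p_j\ldots p_k$ and $p_je^+\ldots e\,p_k$.
\end{proof}

\section{Formulating the structure theorem}\label{sec:structure}

A {\bf cut} of an instance is a partition $(X,I,S,Y)$ of its vertex set such that $x\in X$, $y\in Y$, and there is no arc from $X\cup I$ to $Y\cup I$. In particular $I$ is independent. It may be empty.

Suppose $I=\emptyset$ and $S=\{u,v\}$. An {\bf $X$-pair with label $u$} consists of two disjoint paths whose union is $X\cup S$, one from $x$ to $u$ and one from a vertex of $X$ to $v$. A {\bf $Y$-pair with label $u$} consists of two disjoint paths whose union is $Y\cup S$, one from $u$ to $y$ and one from $v$ to a vertex of $Y$.

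Suppose $|S|=|I|+1\geq 2$. An {\bf $X$-system} is a set of $|S|$ disjoint paths from $I+x$ to $S$ whose union is $X\cup I\cup S$. Its {\bf label} is the last vertex of the path starting in $x$. A {\bf $Y$-system} is a set of $|S|$ disjoint paths from $S$ to $I+y$ whose union is $Y\cup I\cup S$. Its label is the first vertex of the path ending in $y$.

\begin{definition}
A cut $(X,I,S,Y)$ is of
\begin{itemize}
\item[] {\bf type A} if $I=\emptyset$ and $|S|=1$;
\item[] {\bf type B} if $I=\emptyset$, $S$ consists of two adjacent vertices $p,b$, the set $Y$ dominates $X$, $|X|,|Y|\geq3$, and there are an $X$-pair and a $Y$-pair, both with label $p$;
\item[] {\bf type C} if $|S|=|I|+1\geq2$ and there is a vertex $p\in S$ such that $I$ and $S-p$ are unions of classes, and there are an $X$-system and a $Y$-system, both with label $p$.
\end{itemize}
\end{definition}

All three types are preserved by symmetry. A cut of type B or C is always given together with $p$ and its two pairs or systems.

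\begin{thm}\label{thm:structure}
Given an instance on at least nine vertices, one can in polynomial time find a solution, or conclude that there is none, or find a cut of type A, B or C of the instance obtained by deleting the arc $xy$ (if present).
\end{thm}

\section{Almost hamiltonian paths}\label{sec:almost}

The following lemma will be applied twice, first to the given instance and then to an auxiliary one.

\begin{lem}\label{lem:almost}
Given a trim instance that has a feasible path, one can in polynomial time find a feasible path $P$, with cycles $C_1,\ldots,C_m$, for which one of the following holds.
\begin{itemize}
\item[(i)] $m=0$.
\item[(ii)] $m=1$, $P$ has no chord, no vertex of $P$ has a twin on $C_1$, $x$ has an out-neighbour on $C_1$, and $y$ has an in-neighbour on $C_1$.
\item[(iii)] $m\geq1$, and one also finds a cut $(X,\emptyset,S,Y)$ of type A in which $Y$ dominates $X$. If $m\geq2$, then each of $X$ and $Y$ contains one of the cycles.
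\end{itemize}
\end{lem}

\begin{proof}
Call a feasible path {\bf better} than $P$ if it has fewer cycles, or equally many cycles and fewer vertices. Starting from any feasible path, we can pass to a better one at most $|V(D)|^2$ times. It therefore suffices to find, for a given $P=p_0\ldots p_l$ with $m\geq1$, either a better path or one of the outcomes (ii) and (iii). Put $Z=V(D-P)$. We may assume the following.

\medskip
{\bf (1)} Lemma \ref{lem:absorb} applies to none of the cycles. In particular, every vertex of $P$ is adjacent to every vertex of $Z$.

\medskip
{\bf (2)} There are no $j<k$ and $a<b$ such that $p_j$ has an out-neighbour on $C_a$ and $p_k$ has an in-neighbour on $C_b$.

Otherwise, since $C_a$ dominates $C_b$, there is a $(p_j,p_k)$-path with interior $C_a\cup C_b$. Lemma \ref{lem:merge} then gives a better path.

\medskip
{\bf (3)} There is no chord $p_jp_k$ such that $p_{k-1}$ has an out-neighbour on $C_a$ and $p_{j+1}$ has an in-neighbour on $C_b$, where $a\leq b$.

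Otherwise $W=p_{j+1}\ldots p_{k-1}$ is part of a cycle in $\ind{D}{Z\cup W}$ that meets $Z$. By (1), each class of $\ind{D}{Z\cup W}$ lies in $W$ or in $Z$. Hence this digraph has a cycle factor by Lemma \ref{lem:hall}, and it has at most $m$ strong components. So $p_0\ldots p_jp_k\ldots p_l$ is better.

\medskip
Let $C=C_m$ and let $\beta$ be the largest index such that $p_\beta$ has an in-neighbour on $C$. Since the instance is trim and $C$ has no arc to another cycle, $\beta\geq1$. If $e\in C$ dominates $p_\beta$ and $j<\beta$, then $e^+\to p_j$ by (1). Thus
\begin{equation}\label{eq:in}
\text{each of }p_0,\ldots,p_\beta\text{ has an in-neighbour on }C. \tag{4}
\end{equation}

Suppose first that $\beta<l$. Every $p_k$ with $k>\beta$ dominates $C$. By (2), no $p_j$ with $j<\beta$ has an out-neighbour in $Z-C$. By (3) and (4), there is no chord $p_jp_k$ with $j<\beta$ and $k\geq\beta+2$. If there is no chord ending in $p_{\beta+1}$ either, we obtain a cut of type A with
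\[S=\{p_\beta\},\qquad X=C\cup\{p_0,\ldots,p_{\beta-1}\}.\]

So let $p_jp_{\beta+1}$ be a chord. By (3) and (4), $p_\beta$ has no out-neighbour in $Z$, so $C$ dominates $p_\beta$. Now (1) and (2) show that none of $p_0,\ldots,p_\beta$ has an out-neighbour in $Z$. As the instance is trim, $\beta+1<l$. If there is a chord $p_\beta p_k$, then
\[p_0\ldots p_j\;p_{\beta+1}\ldots p_{k-1}\;C\;p_{j+1}\ldots p_\beta\;p_k\ldots p_l\]
is a better path, where $C$ is traversed from any vertex. If there is no such chord, we obtain a cut of type A with
\[S=\{p_{\beta+1}\},\qquad X=C\cup\{p_0,\ldots,p_\beta\}.\]

In both cuts, $C_m$ lies in $X$ and all other cycles lie in $Y$. Suppose a vertex of $X$ has a twin in $Y$. By (1), both lie on $P$, say $p_i\in X$ and $p_k\in Y$. Then $k<l$ and $p_i\to p_{k+1}\in Y$, which is impossible. Hence $Y$ dominates $X$, and (iii) holds.

We may now assume that $y$ has an in-neighbour on $C_m$ and, by symmetry, that $x$ has an out-neighbour on $C_1$. Then $m=1$ by (2). By (4) and its symmetric form, every vertex of $P$ has both an in-neighbour and an out-neighbour on $C_1$. So $P$ has no chord by (3), and (ii) holds.
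\end{proof}

\section{Hamiltonian paths in extended semicomplete digraphs}\label{sec:proof}

\subsection{When the second vertex of the path can be bypassed}

\begin{lem}\label{lem:bypass}
Let $(D,x,y)$ be an instance on at least nine vertices. Let $P=p_0\ldots p_l$, with $l\geq2$, satisfy Lemma \ref{lem:almost}(ii), and put $Z=V(D-P)$. Suppose we are given a path $W=w_1\ldots w_t$ in $\ind{D}{Z}$ such that $x\to w_1$, the vertex $w_t$ dominates one of $p_2,\ldots,p_l$, and $Z-W$ is empty or is spanned by a given cycle $C$. Then in polynomial time we can find a solution or conclude that there is none.
\end{lem}

\begin{proof}
Let $k\geq2$ be the largest index with $w_t\to p_k$, and put $U=p_1\ldots p_{k-1}$. Applying Lemma \ref{lem:merge} to $xUp_k$ and $xWp_k$, we get an $(x,y)$-path $P'$ spanning $P\cup W$. We are done if $W=Z$, or if Lemma \ref{lem:absorb} applies to $P'$ and $C$. So assume that every vertex of $P'$ is adjacent to every vertex of $C$, and that the implication
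\begin{equation}\label{eq:star}
u\to e^+\quad\Longrightarrow\quad e\not\to v\ \text{ and }\ v\to e\qquad(e\in C) \tag{$*$}
\end{equation}
holds whenever $u$ precedes $v$ on $P'$.

If \eqref{eq:star} fails for $(u,v)=(p_{k-1},w_1)$, then $xUe^+\ldots eWp_k\ldots p_l$ is a solution. If it fails for $(u,v)=(w_t,p_1)$, then $xWe^+\ldots eUp_k\ldots p_l$ is a solution. So we may assume that \eqref{eq:star} holds for any two consecutive terms of the cyclic sequence
\[(v_1,\ldots,v_q)=(p_1,\ldots,p_{k-1},w_1,\ldots,w_t).\]

Let $A(v)$ be the set of out-neighbours of $v$ on $C$. We have $A(v_i)^-\subseteq A(v_{i+1})$ for all $i$ modulo $q$, so all these inclusions are equalities. It then follows from \eqref{eq:star} that no vertex of $A(v_i)$ dominates $v_i$. Since $\ind{D}{Z}$ is strong, there are arcs in both directions between $W$ and $C$. Hence the sets $A(v_i)$ are non-empty proper subsets of $C$, all of the same size. In particular $A(v_i)^-\neq A(v_i)$.

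Suppose $q\geq3$, and let three of the $v_i$ appear on $P'$ in the order $u,v,w$. By \eqref{eq:star}, $A(v)=A(u)^-=A(w)=A(v)^-$, a contradiction. Thus $q=2$, that is, $k=2$ and $t=1$. Write $p=p_1$, $b=w_1$, $A=A(p)$ and $B=A(b)$. Then $A^-=B$ and $B^-=A$, so $C$ alternates between the disjoint sets $A$ and $B$. The in-neighbours of $b$ on $C$ form the set $A$, and those of $p$ form the set $B$.

On $P'$, the vertex $x$ precedes both $p$ and $b$, and $A\cap B=\emptyset$. So by \eqref{eq:star}, $x$ has no out-neighbour on $C$. Likewise $y$ follows both $p$ and $b$, and $A\cup B=C$, so $y$ has no in-neighbour on $C$. But $y$ has an in-neighbour in $Z$. Hence $b\to y$, and $l=2$ by the choice of $k$.

The solutions are therefore exactly the paths $xpMby$ and $xbMpy$, where $M$ is a hamiltonian path of $\ind{D}{C}$ with both ends in $A$, respectively in $B$. If $A$ and $B$ are both independent, there is no solution, because $|A|=|B|$.

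Otherwise, exchanging the roles of $p$ and $b$ if necessary, there is an arc $gg'$ with $g,g'\in B$. Let $M'$ be the subpath of $C$ from $g^+$ to $(g')^-$. Let $C'$ be the cycle formed by $gg'$ and the subpath of $C$ from $g'$ to $g$. Both ends of $M'$ lie in $A$, so $xpM'by$ is a path. We claim that Lemma \ref{lem:absorb} applies to this path and $C'$, which gives a solution.

Suppose not, and let $w\in M'$. Then $w$ is adjacent to every vertex of $C'$. A vertex of $C'$ whose successor on $C'$ lies in $A$ cannot dominate $w$, because $p$ dominates $A$. A vertex of $C'$ whose predecessor on $C'$ lies in $A$ cannot be dominated by $w$, because $A$ dominates $b$. It follows that $w\to g'$, that $g\to w$, and that $C'$ has no third vertex in $B$. So $|C'|=3$. As $|C|=|V(D)|-4\geq5$, the path $M'$ has at least two vertices. Its first vertex dominates $g'$ and its last vertex is dominated by $g$. Thus Lemma \ref{lem:absorb}(b) applies with $e=g$, a contradiction.
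\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

Delete the arc $xy$ if it is present; no solution uses it. If the instance is not trim or has no feasible path, there is no solution. Otherwise apply Lemma \ref{lem:almost}. Outcome (i) is a solution and outcome (iii) is a cut of type A. So let $P=p_0\ldots p_l$ and its single cycle $C$ satisfy (ii). We have $l\geq2$. Put $p=p_1$ and $Z=V(C)$.

Form $D_0$ from $\ind{D}{Z+x}$ by adding a vertex $z$. Its in-neighbours are the vertices of $Z$ that dominate at least one of $p_2,\ldots,p_l$, and it dominates all other vertices of $D_0$. Then $(D_0,x,z)$ is an instance. It is trim, since $\ind{D}{Z}$ is strong and contains an out-neighbour of $x$ and an in-neighbour of $z$.

\medskip
{\bf Case 1.} $(D_0,x,z)$ has a feasible path.

Apply Lemma \ref{lem:almost} to this instance. If the resulting path has at most one cycle, its interior is a path $W$ as in Lemma \ref{lem:bypass}, and we are done.

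Otherwise we get a cut $(X,\emptyset,\{b\},Y_0)$ of $D_0$ in which $Y_0$ dominates $X$, and each of $X$ and $Y_0$ contains a cycle within $Z$. Put
\[S=\{p,b\},\qquad Y=(Y_0-z)\cup\{p_2,\ldots,p_l\}.\]
As $P$ has no chord and no vertex of $X$ dominates $z$, the partition $(X,\emptyset,S,Y)$ is a cut of $D$. Every vertex of $P$ is adjacent to every vertex of $Z$. Hence $p$ and $b$ are adjacent and $Y$ dominates $X$. Also $|X|,|Y|\geq3$.

The path $C-b$ meets both $X$ and $Y$ and has no arc from $X$ to $Y$. So it consists of a non-empty path in $Y$ followed by a non-empty path in $X$. Together with $b$ and the paths $xp$ and $p_1\ldots p_l$, these give an $X$-pair and a $Y$-pair with label $p$. The cut is of type B.

\medskip
{\bf Case 2.} $(D_0,x,z)$ has no feasible path.

By Hall's theorem, we can find $T\subseteq Z+x$ such that the set $N$ of vertices of $Z+z$ with an in-neighbour in $T$ satisfies $|N|<|T|$. Put $T'=T-x$. The set $N$ contains the $|T'|$ successors on $C$ of the vertices of $T'$. Hence $x\in T$, and $N$ consists of exactly these successors. In particular $z\notin N$.

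We have $T'\neq\emptyset$, since $x$ has an out-neighbour in $Z$, and $T'\neq Z$, since $z$ has an in-neighbour in $Z$. As $C$ is a single cycle, it follows that $T'\neq N$. Define
\[I=T'\setminus N,\qquad S=(N\setminus T')+p,\qquad X=(T'\cap N)+x,\]
and let $Y$ consist of the remaining vertices of $D$. Then $|S|=|I|+1\geq2$ and $p_2,\ldots,p_l\in Y$. Since $z\notin N$ and $P$ has no chord, all out-neighbours in $D$ of $X\cup I=T$ lie in $X\cup S$. So $(X,I,S,Y)$ is a cut.

Twins have the same in-neighbours, so $N$ is a union of classes. If a vertex $v\notin T'$ had a twin in $T'$, then $v\in Z$ and its successor on $C$ would lie in $N$, which is false. So $T'$ is a union of classes too, and hence so are $I$ and $S-p$.

Any path in $D-S$ consists of a path in $Y$, then at most one vertex of $I$, then a path in $X$, where each part may be empty. Deleting $S-p$ splits $C$ into at most $|I|$ paths, so there are exactly $|I|$ of them and each contains one vertex of $I$. Cutting $C$ at the vertices of $I\cup S$, and $P$ at $p$, now gives an $X$-system and a $Y$-system with label $p$. The cut is of type C. \hfill$\square$

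\subsection{Splitting the problem at a cut}

Let $n=|V(D)|$ and, for a given cut, let $r=\min\{|X|,|Y|\}$. By symmetry we assume throughout that $r=|X|$. To {\bf reduce} an instance to other instances means to solve it in polynomial time with one call of the algorithm on each of them. These calls may be made one after another.

\begin{lem}\label{lem:A}
An instance with a cut of type A reduces to two instances, of orders $r+1$ and $n-r$.
\end{lem}

\begin{proof}
Let $S=\{s\}$. A path can leave $X$ only through $s$. So the solutions are the concatenations of a hamiltonian $(x,s)$-path of $\ind{D}{X+s}$ and a hamiltonian $(s,y)$-path of $\ind{D}{Y+s}$.
\end{proof}

\begin{lem}\label{lem:B}
An instance with a cut of type B reduces to three instances of order at most $r+3$ and one of order $n-r+1$.
\end{lem}

\begin{proof}
Each of $p$ and $b$ has an in-neighbour in $X$ and an out-neighbour in $Y$, and they are adjacent. So neither has a twin. Since $Y$ dominates $X$, an $X$-pair and a $Y$-pair with different labels combine to a solution.

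We first test the following statements.
\begin{itemize}
\item[($\alpha$)] There is an $X$-pair with label $b$.
\item[($\beta$)] $\ind{D}{X+b}$ has a hamiltonian $(x,b)$-path.
\item[($\gamma$)] $\ind{D}{X\cup S}$ has a hamiltonian $(x,b)$-path.
\end{itemize}
To test ($\alpha$), add to $\ind{D}{X\cup S}$ a vertex with in-neighbours $p,b$ and out-neighbourhood $X$, and ask for a hamiltonian $(x,p)$-path. If ($\alpha$) holds, we have a solution. So assume that it fails.

Form $D'$ from $\ind{D}{Y\cup S+x}$ by adding all arcs from $Y$ to $b$ and redefining four possible arcs:
\begin{itemize}
\item $xp$ is an arc;
\item $xb$ is an arc if and only if ($\beta$) holds;
\item $pb$ is an arc if and only if ($\gamma$) holds;
\item $bp$ is an arc if and only if it is an arc of $D$ or ($\beta$) fails.
\end{itemize}
Suppose $p$ and $b$ are non-adjacent in $D'$. Then ($\beta$) holds and $p\to b$ in $D$. Since $p$ has an in-neighbour in $X$, Lemma \ref{lem:merge} inserts $p$ into the path given by ($\beta$). So ($\gamma$) holds, a contradiction. Hence $(D',x,y)$ is an instance, of order $n-r+1$. We show that it has a solution if and only if $(D,x,y)$ has one.

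Take a solution in $D'$. If it starts with $xb$, replace this arc by the path from ($\beta$); the remaining arcs belong to $D$. If it starts with $xpb$, replace these two arcs by the path from ($\gamma$). Otherwise it starts with $xp$ and enters $b$ from $Y$. It then contains a $Y$-pair with label $b$, which we combine with the given $X$-pair.

Conversely, take a solution $H$ in $D$. Before its first vertex in $S$ it lies in $X$, and after its second vertex in $S$ it lies in $Y$. In between there is a path $H_Y$ in $Y$ followed by a path $H_X$ in $X$, either of which may be empty.

Suppose $b$ precedes $p$ on $H$. Then $H_X$ is empty, because ($\alpha$) fails. So ($\beta$) holds, and $x$ followed by the part of $H$ from $b$ onwards is a solution in $D'$. Suppose $p$ precedes $b$. Then $xpH_Y$ followed by the part of $H$ from $b$ onwards is a solution in $D'$. Here we use that ($\gamma$) holds if $H_Y$ is empty.
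\end{proof}

\begin{lem}\label{lem:C}
An instance with a cut of type C reduces to at most two instances, one of order $n-r$ and one of order at most $\min\{5r+1,n-r\}$.
\end{lem}

\begin{proof}
Put $h=|I|$ and $S_0=S-p$. We first show that there is a solution if and only if some $X$-system or some $Y$-system has a label different from $p$.

Deleting $S$ from a solution leaves $h+2$ paths, some possibly empty. Each consists of a path in $Y$, at most one vertex of $I$, and a path in $X$. The first lies in $X$ and the last in $Y$, so each of the other $h$ contains exactly one vertex of $I$. Cutting the solution at $I\cup S$ therefore gives an $X$-system and a $Y$-system. Their labels are the first and the last vertex of $S$ on the solution. These are distinct, so one of them is not $p$.

Conversely, if some system has a label other than $p$, then together with one of the given systems we have an $X$-system and a $Y$-system with different labels. Joining them at $S$ gives a path from $x$ to $I$, a path from $I$ to $y$, and $h-1$ paths or cycles from $I$ to $I$. The vertices of $I$ are twins, so we can use them as the $h$ joints that link these pieces into one solution.

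Next, let $D_X$ be obtained from $\ind{D}{X\cup I\cup S}$ by adding all arcs from $S_0$ to $I$. It is extended semicomplete, because $I$ and $S_0$ are unions of classes. On a hamiltonian $(x,p)$-path of $D_X$, every vertex of $I$ is preceded by a vertex of $S_0$. Since $|S_0|=h$, deleting these $h$ arcs leaves an $X$-system with label in $S_0$. Conversely, the paths of such a system can be linked into a hamiltonian $(x,p)$-path of $D_X$. So the instance $(D_X,x,p)$ settles the question for $X$-systems. Its order is $n-|Y|\leq n-r$. By symmetry, an instance of order $n-r$ settles the question for $Y$-systems.

It remains to shrink $D_X$. Let $S_1$ consist of the vertices of $S_0$ that are dominated by $I$. In the given $X$-system, each vertex of $S_0\setminus S_1$ is preceded by a vertex of $X$, so $|S_0\setminus S_1|\leq r$. Take a maximum matching in the bipartite graph of arcs from $X$ to $S_1$. Let $B$ be the set of vertices of $S_1$ that it covers, so $|B|\leq r$.

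Consider any $X$-system with label in $S_0$, and let $T$ be the set of vertices of $X$ whose successor lies in $S_1$. By Theorem \ref{thm:MD}, some matching covers $T\cup B$. By maximality it covers no further vertex of $S_1$, so it matches $T$ into $B$. Use it to redirect the arcs of the system that leave $T$, and reach the other vertices of $S_1$ directly from $I$. The result is an $X$-system with label in $S_0$ in which every vertex of $S_1\setminus B$ lies on a path of length one from $I$.

We may therefore delete $S_1\setminus B$, and equally many vertices of $I$, before forming $D_X$. A system in the smaller digraph extends to the original one by adding such paths of length one. If nothing of $S_0$ is left, there is no $X$-system with label in $S_0$. Otherwise the new instance has at most $r+2r+2r+1$ vertices.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Instances on at most eight vertices are solved by exhaustive search. To a larger instance we apply Theorem \ref{thm:structure}. If it returns a cut, we recurse using Lemma \ref{lem:A}, \ref{lem:B} or \ref{lem:C}. Each call does a polynomial amount of work of its own, and the order drops in every recursive call. So it suffices to prove that the recursion tree has at most $n^5$ leaves. By induction this follows from two inequalities for $n\geq9$:
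\begin{align*}
\min\{5r+1,n-r\}^5+(n-r)^5&\leq n^5 &&(1\leq r\leq n/2),\\
3(r+3)^5+(n-r+1)^5&\leq n^5 &&(3\leq r\leq (n-2)/2).
\end{align*}
The first covers types A and C, and the second covers type B.

If $r\geq(n-1)/6$, then $n-r\leq 23n/27$, and the first inequality follows from $2(23/27)^5<1$. For $1\leq r\leq(n-1)/6$ its left side is convex in $r$, so it only remains to check $r=1$. There we have $6^5\leq 9^5-8^5\leq n^5-(n-1)^5$.

The left side of the second inequality is also convex in $r$. For $r=3$ we have $3\cdot6^5\leq9^5-7^5\leq n^5-(n-2)^5$. For $r=(n-2)/2$ it equals $4((n+4)/2)^5\leq4(13/18)^5n^5<n^5$. \hfill$\square$

\section{Quasi-transitive digraphs and compositions of transitive digraphs}\label{sec:QT}

Fix the two vertices $x$ and $y$. Let $H$ be a digraph, which may contain both, one or neither of them. An {\bf admissible cover} of $H$ is a spanning set of disjoint paths in which $x$ (if present) is a first vertex, $y$ (if present) is a last vertex, and no path contains both. Let $\pi(H)$ be the least number of paths in such a cover. By deleting arcs from a minimum one, we get admissible covers of every size from $\pi(H)$ to $|V(H)|$. Following Gutin \cite{gutin}, we compute such path cover numbers recursively.

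Define a digraph $H^*$ on $V(H)$ as follows. Choose a set $I$ of $\pi(H)$ vertices containing $V(H)\cap\{x,y\}$ and make it independent. Put a transitive tournament on the other vertices. Add all arcs from $I$ to this tournament, unless $I=\{y\}$, in which case add them in the opposite direction. Then $H^*$ is transitive, acyclic and extended semicomplete. No path contains two vertices of $I$, and the tournament can be attached to one of them, so $\pi(H^*)=\pi(H)$.

\begin{lem}\label{lem:model}
Let $Q=F[H_1,\ldots,H_s]$ with $s\geq2$, and let $Q^*=F[H_1^*,\ldots,H_s^*]$. Then $\pi(Q)=\pi(Q^*)$, and $Q$ has a hamiltonian $(x,y)$-path if and only if $Q^*$ has one. Given minimum admissible covers of the $H_i$, covers and paths of $Q^*$ can be converted to those of $Q$ in polynomial time.
\end{lem}

\begin{proof}
An admissible cover or hamiltonian $(x,y)$-path of $Q$ meets each $H_i$ in an admissible cover of $H_i$. For the path this uses $s\geq2$. Replace these subpaths by the paths of an admissible cover of $H_i^*$ of the same size, so that $x$ and $y$ keep their positions. This is possible because the arcs between different parts do not depend on the vertices chosen. The same argument works in the other direction.
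\end{proof}

\begin{lem}\label{lem:poset}
A minimum admissible cover of a transitive acyclic digraph can be found in polynomial time.
\end{lem}

\begin{proof}
Delete the arcs into $x$ and out of $y$. What remains is a partial order, and its paths are the chains. By Dilworth's theorem \cite{dilworth}, the least number $k$ of chains in a partition equals the largest size of an antichain, and both can be found by bipartite matching. Take a partition $\Pi$ into $k$ chains. We are done unless one chain $K$ has the form $x=c_0<\cdots<c_t=y$. Splitting $K$ shows that $\pi\leq k+1$, so we must decide whether $\pi=k$.

As long as the vertices outside $K$, together with some $c_j$ with $0<j<t$, can be covered by $k-1$ chains, move $c_j$ out of $K$ and update $\Pi$. Afterwards each $c_j$ with $0<j<t$ lies in an antichain $A_j$ of size $k$.

Suppose $c_j<v<c_{j+1}$ for some $j$ and $v$. Let $K_1$ be the part of the chain of $v$ below $v$, and let $K_2$ be the rest of that chain. Replacing these two chains by $c_0\ldots c_jK_2$ and $K_1c_{j+1}\ldots c_t$ gives an admissible cover of size $k$.

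Otherwise, deleting any one relation $c_j<c_{j+1}$ leaves a partial order. So for each $j$ we can test whether some partition into $k$ chains separates $c_j$ from $c_{j+1}$. If there is none for any $j$, then $\pi=k+1$. So let $\Pi'$ be such a partition.

An antichain of size $k$ meets each chain of any partition into $k$ chains exactly once. Hence we may combine the parts of one partition below this antichain with the parts of another above it. If $j>0$, replace the parts of $\Pi'$ below $A_j$ by those of $\Pi$. Then, if $j+1<t$, replace the parts above $A_{j+1}$ by those of $\Pi$. In the resulting partition, $x$ is in the chain of $c_j$ and $y$ is in the chain of $c_{j+1}$, and these chains are different.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QT}]
Decompose $Q$ recursively by Theorem \ref{thm:BH}. This produces $O(|V(Q)|)$ subdigraphs. We find a minimum admissible cover of each of them, starting from the single vertices.

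Let $G=F[H_1,\ldots,H_s]$ be one of these subdigraphs, and suppose its parts have been treated. By Lemma \ref{lem:model} it suffices to treat $G^*=F[H_1^*,\ldots,H_s^*]$. If $F$ is transitive and acyclic, then so is $G^*$, and Lemma \ref{lem:poset} applies.

If $F$ is semicomplete, then $G^*$ is extended semicomplete. We try every $k\leq|V(G)|$, with $k\geq2$ if $G$ contains both $x$ and $y$. Add an independent set of $k-1$ vertices, each forming a 2-cycle with every vertex of $G^*$. If $x\notin G$, add $x$ with out-neighbourhood $V(G)$. If $y\notin G$, add $y$ with in-neighbourhood $V(G)$. With the usual arcs into $x$ and out of $y$, this is an instance. Deleting the added vertices from a solution gives an admissible cover of $G^*$ with $k$ paths, and every such cover arises in this way. So Theorem \ref{thm:main} applies.

Finally, apply Lemma \ref{lem:model} to $Q$ itself. The digraph $Q^*$ is extended semicomplete or acyclic. In the first case we use Theorem \ref{thm:main}. In the second case it suffices to inspect an acyclic ordering.
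\end{proof}

\section{Remarks}\label{sec:remarks}

In view of Theorems \ref{thm:CT} and \ref{thm:gutin}, one might hope that every sufficiently highly connected instance with a feasible path has a solution. This is false, even for extended tournaments. Take independent sets $I_1,I_2,I_3$ of size $q$ with $I_1\to I_2\to I_3\to I_1$. Add vertices $x,p,y$ with
\[x\to p\to y\to x,\qquad I_1\cup I_3\to p\to I_2,\qquad x\to I_3\to y,\qquad y\to I_1\cup I_2\to x.\]
The digraph is $q$-strong, since $I_1\cup I_2\cup I_3$ induces a $q$-strong digraph in which each of $x,p,y$ has at least $q$ in-neighbours and $q$ out-neighbours. The path $xpy$ is feasible. On a solution, however, every vertex of $I_3$ would be preceded by a vertex of $I_2$ and followed by a vertex of $I_1$. Then $p$ would be both the successor of $x$ and the predecessor of $y$, which is impossible. The obstacle is the cut $(\{x\},I_2,I_3+p,I_1+y)$, which is of type C.

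By Lemma \ref{lem:model} and Theorem \ref{thm:main}, the problem is polynomial for every composition of a semicomplete digraph on at least two vertices, once minimum admissible covers of the parts are known. Some information about the parts is needed. Indeed, substituting a digraph $H$ for the middle vertex of a transitive triangle gives a composition that has a hamiltonian path if and only if $H$ has one.

Our proofs rely on the fact that non-adjacent vertices are twins. They do not settle the problem for semicomplete multipartite digraphs, which is listed as open in \cite{brinkmann}. Nor do they address the locally semicomplete half of the conjecture in \cite{BYZ}.

\end{document}
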